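# Beyond the Hartmann–Tzeng and Roos bounds for skew cyclic codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Hartmann–Tzeng bound for skew cyclic codes without adding any hypothesis. The new bound is read off from a plane lattice. It can be linear in the length $m$ when the Hartmann–Tzeng, Roos and shift bounds are all $O(\sqrt m)$. Over every finite field it equals the minimum rank distance in an explicit range. We also improve the Roos bound, by showing that the missing rows of a Roos configuration can be counted as if they were present, provided there are few of them.

## 1. Known results and new results

Let $M/K$ be a cyclic extension of degree $n$ with Galois group $\langle\theta\rangle$, and let $\alpha$ generate a normal basis. Let $L$ be an intermediate field, $m=[L:K]$ and $\sigma=\theta|_L$. For $T\subseteq\mathbb Z$ put
$$C_T=\Big\{c\in L^n:\ \sum_{j=0}^{n-1}c_j\theta^{i+j}(\alpha)=0\ \text{ for all } i\in T\Big\}.$$
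This is the largest skew cyclic code whose defining set, in the sense of [1], contains $T$. It depends only on $T \bmod m$.

The rank of a word is the dimension of the $K$-span of its entries. Let $d(T)$ be the minimum rank distance of $C_T$, with $d(T)=\infty$ if $C_T=0$. A lower bound on $d(T)$ bounds both the rank distance and the Hamming distance of every skew cyclic code whose defining set contains $T$.

Throughout,
$$T=\{b+xt_1+yt_2:\ 0\le x\le\delta-2,\ y\in B\},\qquad B=\{0=k_0<k_1<\dots<k_r\},$$
where $\delta\ge2$ and $\gcd(m,t_1)=1$. Let $h=k_r-r$ be the number of holes in $B$.

### Previous bounds

To my knowledge, the best known bounds of this kind are the following.

* **Hartmann–Tzeng.** If $h=0$ and $\gcd(m,t_2)<\delta$, then $d(T)\ge\delta+r$. The Hamming version is the main theorem of Gómez-Torrecillas, Lobillo, Navarro and Neri [1, Theorem 3.3], extending [2, 3]. They impose the gcd conditions modulo $n$, which implies them modulo $m$. Rank versions are in [6, 8, 9].
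* **Roos.** If $\gcd(m,t_2)=1$ and $h\le\delta-2$, then $d(T)\ge\delta+r$. This is due to Alfarano, Lobillo and Neri [7], extending [4]. The papers [8, 9, 10] obtain the same value $\delta+r$ for wider classes of codes.
* **The shift bound** of van Lint and Wilson [5], extended to the rank metric by Martínez-Peñas [6]. It is recalled in Section 7.

### New results

Choose $t$ with $tt_1\equiv t_2\pmod m$, and let
$$\Lambda=\{(i,j)\in\mathbb Z^2:\ i+tj\equiv0 \bmod m\}.$$
For nonzero $(u,v)\in\mathbb N^2$, where $0\in\mathbb N$, define
$$\omega(u,v)=\min_{0\ne(i,j)\in\Lambda}\big(v|i|+u|j|\big),\qquad \kappa_0(u,v)=\max\{\omega(u,v),\ \gcd(m,u+tv),\ \gcd(m,u-tv)\}.$$
Let $\kappa(u,v)$ be the maximum of $\sum_s\kappa_0(u_s,v_s)$ over all decompositions of $(u,v)$ into nonzero vectors $(u_s,v_s)\in\mathbb N^2$. Then $\kappa$ is superadditive, $\kappa(u,0)=u$, and $\kappa(0,v)=v\gcd(m,t)$.

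Put
$$f(u,v)=v\delta+u(r+2-2v).$$
Call $(u,v)$ *admissible* if $u\ge0$, $1\le v\le(r+1)/2$ and $f(u,v)\le\kappa(u,v)$.

**Theorem A.** If $h=0$, then
$$d(T)\ \ge\ \Delta:=\min\Big(\big\{\delta\lceil r/2+1\rceil\big\}\cup\{f(u,v):(u,v)\text{ admissible}\}\Big).$$

This contains the Hartmann–Tzeng bound. If $\gcd(m,t_2)<\delta$, no pair $(0,v)$ is admissible. For $u\ge1$,
$$f(u,v)\ge f(1,v)=\delta+r+(v-1)(\delta-2),$$
and also $\delta\lceil r/2+1\rceil\ge\delta+r$. Hence $\Delta\ge\delta+r$. For $\delta\ge3$ and $r\ge1$, the inequality is strict unless $(1,1)$ is admissible.

**Corollary.** If $h=0$, $m$ is prime, and the $(\delta-1)(r+1)$ listed elements of $T$ are distinct modulo $m$, then
$$d(T)\ge\sqrt{2m\delta(r+2)}-m.$$
In particular, if $|T|=\rho m$, then $d(T)\ge(\sqrt{2\rho}-1)m$.

**Theorem B.** Assume the Roos hypotheses $\gcd(m,t_2)=1$ and $h\le\delta-2$. Assume also that $\gcd(k_1,\dots,k_r)=1$, which is automatic if $h<r$. Then
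$$d(T)\ge\delta+r+\min\{h,\ 2\sqrt\delta-h-3\}.$$
Moreover, $d(T)\ge\delta+k_r$ in each of these cases:

* $\delta>(h+1)^2$;
* $\delta\ge3h+2$ and $r\ge4h$.

For example, take $B=\{0,1,k\}$ with $k\ge3$ and $\delta>(k-1)^2$. The Roos bound is $\delta+2$, and Theorem B gives $\delta+k$.

**Theorem C.** Let $K$ be finite, $h=0$, $r\ge1$ and $\gcd(m,t_2)=1$. If $(u,1)$ is admissible, then $d(T)\le f(u,1)=\delta+ru$. Consequently:

1. $d(T)=\Delta$ whenever $\Delta<2\delta$.
2. $d(T)=\Delta$ whenever $r=1$ and $C_T\neq0$.
3. For $\delta\ge3$, the Hartmann–Tzeng bound is the exact rank distance if and only if $\delta+r\le\kappa_0(1,1)$.

Section 7 shows that neither Theorem A nor Theorem B follows from the previous bounds by a better choice of parameters. It also shows that the density threshold $1/2$ in the Corollary is optimal. Exactness is claimed only for the rank distance, and only in the range of Theorem C.

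The form of $f$ was suggested by Reider's theorem [11] and the curve embedding theorem [12], applied on $\mathbb P^1\times\mathbb P^1$. Couvreur [13] uses the related principle that low-weight dual codewords lie on curves of low degree. Short lattice vectors are used to count roots of sparse polynomials in [14]. The proofs below do not rely on these results.

## 2. Preliminaries

We use Moore's lemma [1, Lemma 3.1]: if $\tau$ generates $\operatorname{Gal}(L/K)$ and $e\in L^w$ has $K$-independent entries, then $e,\tau e,\dots,\tau^{w-1}e$ is a basis of $L^w$. Dimensions are over $L$ unless stated otherwise.

**Lemma 1.** $d(T)$ is the least $w$ for which some $e\in L^w$ with $K$-independent entries has $\operatorname{span}\{\sigma^{-i}e:i\in T\}\ne L^w$.

*Proof.* Fix $K$-independent $e_1,\dots,e_w\in L$. A word with entries in their span is uniquely $c=\sum_ke_ka_k$ with $a_k\in K^n$. Put $\beta_k=\sum_ja_{kj}\theta^j(\alpha)$. Then $c\in C_T$ if and only if $\sum_k\sigma^{-i}(e_k)\beta_k=0$ for all $i\in T$. This system has coefficients in $L$. So it has a nonzero solution in $M^w$ exactly when its rows do not span $L^w$. ∎

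**Remark.** Our lower bounds also hold for the Hamming distance of ordinary cyclic codes of length $m$. Let $\zeta\in\mathbb F$ have order $m$, and take $L=M=\mathbb F(z)$ with $\sigma(z)=\zeta z$. Suppose a word $\sum_{k=1}^wc_kx^{j_k}$ vanishes at $\zeta^i$ for all $i\in T$. Then $e=(z^{-j_k})_k$ satisfies the condition of Lemma 1, with solution $\beta_k=c_kz^{j_k}$.

### Rings

Put $\tau=\sigma^{-t_1}$. Let $R=L[X^{\pm1},Y^{\pm1}]$ be the skew Laurent ring with
$$XY=YX,\qquad Xa=\tau(a)X,\qquad Ya=\tau^t(a)Y\quad(a\in L).$$
Write $Z^{(i,j)}=X^iY^j$. The elements $\xi=X^m$ and $W=X^{-t}Y$ are central. The ring $S=K[\xi^{\pm1},W^{\pm1}]$ is spanned by the $Z^\lambda$ with $\lambda\in\Lambda$, and $R$ is a finite $S$-module. The ideal $\mathfrak m=(\xi-1,W-1)$ of $S$ contains $Z^\lambda-1$ for every $\lambda\in\Lambda$.

Let $A=L[X^{\pm1}]$, so that $R=A[W^{\pm1}]$. Inverting the nonzero elements of $K[\xi]$ in $A$ gives a domain $D$ of dimension $m^2$ over $K(\xi)$. Hence $D$ is a division ring. It embeds in the skew Laurent series ring $L((X))$. Put
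$$Q=D[W^{\pm1}]=\bigoplus_{j}DY^j.$$
Every left ideal of $A$ or of $Q$ is principal. The *width* of a nonzero element of $Q$ is its largest $Y$-exponent minus its smallest.

Let $R_{x,y}$ be the span of the $X^iY^j$ with $0\le i<x$ and $0\le j<y$. In $R_{*,y}$ the exponent $i$ is unrestricted. For a left ideal $J$, write $J_{x,y}=J\cap R_{x,y}$ and $J_{*,y}=J\cap R_{*,y}$.

### A word of minimum rank

In Sections 2–5 we may assume $w=d(T)<\infty$. Let $X$ and $Y$ act on $V=L^w$ as $\tau$ and $\tau^t$. Then $\mathfrak mV=0$. By Lemma 1, after replacing $e$ by a conjugate, there is a nonzero linear form $\phi$ on $V$ with
$$\phi(X^xY^ye)=0\qquad(1\le x\le\delta-1,\ y\in B).\tag{1}$$
The coefficients of $\phi$ are $K$-independent. Otherwise a change of coordinates over $K$ would make one of them zero, and deleting that coordinate would reduce $w$. So Moore's lemma applies to both $e$ and $\phi$. In particular $Ae=V$.

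For $P\in R$, let $P_{\le k}$ be the sum of its terms of $X$-exponent at most $k$. Define
$$\Phi(P)=\sum_{k\in\mathbb Z}X^k\,\phi\big(X^{-k}P_{\le k}\,e\big)\in L((X)).$$

**Lemma 2.** $\Phi$ extends to a left $D$-linear map $Q\to D$. For $P\in R$:

(a) If $\Phi(P)=0$, then $Pe=0$. In particular $\Phi(1)\ne0$.

(b) If $Pe=0$ and $P$ is supported on $[0,x)\times B$ with $x\ge\delta$, then $\Phi(P)\in R_{x-\delta,1}$. For $x=\delta$ this says that $\Phi(P)=0$.

*Proof.* The definition gives $\Phi(aP)=a\Phi(P)$ for $a\in L$, and $\Phi(XP)=X\Phi(P)$. For large $k$ the coefficient is $\phi(X^{-k}Pe)$, which has period $m$ in $k$. Hence $(1-\xi)\Phi(P)\in A$, so $\Phi(P)\in D$. The map extends to $Q$ by localization.

If $\phi(X^{-k}Pe)=0$ for all large $k$, then Moore's lemma for $\phi$ gives $Pe=0$. This proves (a).

For (b), the coefficients with $k<0$ vanish. If $k\ge x-\delta$, then $X^{-k}(P-P_{\le k})$ is supported on $[1,\delta-1]\times B$. By (1), the $k$th coefficient equals $\phi(X^{-k}Pe)=0$. ∎

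## 3. A Bézout inequality

For an $R$-module $N$ and $0\ne p\in\mathbb Z^2$, let $\operatorname{rk}_pN$ be the rank of $N$ over the Ore domain $L[Z^{\pm p}]$. This rank is additive in exact sequences, and $\operatorname{rk}_{kp}N=|k|\operatorname{rk}_pN$.

**Lemma 3.** Let $N$ be a finitely generated $R$-module that is torsion-free over $A$, with $v=\operatorname{rk}_{(1,0)}N<\infty$. Then $u=\operatorname{rk}_{(0,1)}N$ is finite, and
$$\dim N/\mathfrak mN\le\kappa(u,v).$$

*Proof.* We use induction on $v$, the case $N=0$ being trivial. Suppose some $z\in S$ has kernel $N'$ on $N$ with $0\ne N'\ne N$. Then $N'$ and $N/N'\cong zN$ are torsion-free of smaller rank. The claim follows by induction and superadditivity of $\kappa$.

Otherwise $N$ is torsion-free over the domain $S/\operatorname{Ann}_SN$. Its fraction field $E$ is a finite extension of $K(\xi)$, because $0<v<\infty$. Put $c=\dim_E(E\otimes N)$. For $g\in E^\times$, let $\deg g$ be the degree of its pole divisor. This equals $[E:K(g)]$ if $g$ is transcendental over $K$, and is $0$ otherwise. Computing ranks over $K[Z^{\pm\lambda}]$ gives
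$$m\operatorname{rk}_\lambda N=c\deg Z^\lambda\qquad(0\ne\lambda\in\Lambda).$$
Thus $u<\infty$. We have $\deg(gg')\le\deg g+\deg g'$ and $\deg g^{-1}=\deg g$. Applying this to $Z^{(mi,mj)}=(X^m)^i(Y^m)^j$ yields
$$\operatorname{rk}_{(i,j)}N\le v|i|+u|j|.\tag2$$

Suppose $\lambda\in\Lambda$ and $z=Z^\lambda-1$ is nonzero in $E$. Then $z$ is injective on $N$. Elements with $L$-independent images in $N/zN$ are independent over $L[z]$, as one sees by cancelling the largest power of $z$ from a relation. Therefore
$$\dim N/\mathfrak mN\le\operatorname{rk}_\lambda N.\tag3$$
If this applies to every nonzero $\lambda\in\Lambda$, then (2) gives $\dim N/\mathfrak mN\le\omega(u,v)$, and we are done.

In the remaining case, $Z^{lp}$ acts as the identity for some $l\ge1$ and some primitive $p=(i,j)\in\mathbb Z^2$. Complete $p$ to a basis $p,p'$ of $\mathbb Z^2$, and put $k=\operatorname{rk}_{p'}N$. The elements $Z^{l(ap+a'p')}$ and $Z^{la'p'}$ act identically, so $\operatorname{rk}_{ap+a'p'}N=|a'|k$. In particular $(u,v)=k(|i|,|j|)$, and $k\ge1$.

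Take $a'=\gcd(m,i+tj)$. There is an integer $a$ with $\lambda=ap+a'p'\in\Lambda$. Since $\operatorname{rk}_\lambda N=a'k>0$, we have $Z^\lambda\ne1$ in $E$. So (3) gives
$$\dim N/\mathfrak mN\le ka'\le k\,\kappa_0(|i|,|j|)\le\kappa(u,v).\qquad∎$$

**Lemma 4.** Let $G\in Q$ have width $v\ge1$. Put
$$J=R\cap QG,\qquad N=R/J,\qquad u=\operatorname{rk}_{(0,1)}N,\qquad H(x,y)=xy-\dim J_{x,y}.$$

(a) For each $y\ge v$ there is an integer $\eta(y)$ with $H(x,y)=vx+\eta(y)$ for all large $x$. The function $\eta$ is concave, $\eta(v)=0$, and all its increments are at least $u$.

(b) If $y>v$ and $J_{*,y}e=0$, then
$$w\le\kappa(u,v)+\eta(y)-\eta(y-1)-u.$$

*Proof.* The quotient $Q/QG$ has $D$-basis $1,Y,\dots,Y^{v-1}$ and contains $N$. So $N$ is torsion-free of rank $v$ over $A$, and $H(x,v)=vx$.

(a) Since $J_{x,y}\cap YJ_{x,y}=YJ_{x,y-1}$, we have
$$\dim\frac{J_{x,y+1}}{J_{x,y}+YJ_{x,y}}=2H(x,y)-H(x,y+1)-H(x,y-1).\tag4$$
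So $H$ is concave in $y$, and likewise in $x$.

Fix $y\ge v$. The function $x\mapsto H(x,y)-vx$ is concave and nonnegative on $\mathbb N$, hence nondecreasing. It is also bounded. Indeed, some nonzero $z\in K[\xi]$ satisfies $zY^j\in R_{*,v}+J$ for $0\le j<y$. Multiplication by $z$ embeds the image of $R_{x,y}$ in $N$ into a space of dimension $vx+O(1)$. Thus $\eta$ exists and is concave.

Next, $H(u,y)=uy$. Otherwise $J$ would contain a nonzero element of $X$-degree less than $u$, and $N$ would have rank less than $u$ over $L[Y^{\pm1}]$. Hence $\eta(y)\ge H(u,y)-vu=u(y-v)$ for all $y\ge v$. By concavity, every increment of $\eta$ is at least $u$.

(b) Each $J_{*,j}e$ is an $A$-submodule of $V$. It is therefore stable under $Y$, which acts as $X^t$. Since $\xi$ and $W$ act trivially, $J_{*,j}e=J_{x,j}e$ for large $x$, and $Je=\bigcup_jJ_{*,j}e$. For $j\ge y$, (4) now gives
$$\dim J_{*,j+1}e-\dim J_{*,j}e\le2\eta(j)-\eta(j+1)-\eta(j-1).$$
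Summing over $j\geq y$ and using (a), we get $\dim Je\le\eta(y)-\eta(y-1)-u$. Finally, $V/Je$ is a quotient of $N/\mathfrak mN$, so Lemma 3 bounds its dimension by $\kappa(u,v)$. ∎

## 4. Proofs of Theorem A and the Corollary

*Proof of Theorem A.* Suppose $w<\delta\lceil r/2+1\rceil$. We find an admissible pair whose $f$-value is at most $w$.

By counting dimensions, some nonzero $F\in R_{\delta,\lceil r/2+1\rceil}$ kills $e$. After left multiplication by a power of $Y$, its smallest $Y$-exponent is $0$. Its width $v_0$ is at most $(r+1)/2$.

Put $Q_B=\bigoplus_{j\in B}DY^j$. The elements $Y^jF$ with $0\le j\le r-v_0$ span $Q_B\cap QF$ over $D$, and $\Phi$ kills them by Lemma 2(b). Also $Q_B\to Q/QF$ is onto. Hence there is a $D$-linear map $\Psi:Q\to D$ that kills $QF$ and agrees with $\Phi$ on $Q_B$.

Let $QG$ be the largest left ideal contained in $\ker\Psi$, and let $v$ be the width of $G$. Then $1\le v\le v_0$, because $\Psi(1)\ne0$ and $F\in QG$. We claim that
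$$\Psi(W^jP)=0\ \text{ for }0\le j<v\quad\Longrightarrow\quad P\in QG.\tag5$$
To see this, let $U_l\subseteq Q/QG$ be the subspace defined by the conditions with $0\le j<l$. If $U_l=U_{l+1}$, then $WU_l=U_l$. So $U_l$ is a $Q$-submodule killed by $\Psi$, and hence is zero. The chain $U_l$ therefore decreases strictly until it reaches zero. Since $\dim_DU_0=v$, we get $U_v=0$, which proves (5).

Use the notation of Lemma 4 for $G$. Put $q=r+2-v$, so that $v<q\le r+1$. For large $x$, the elements of $R_{x,q}$ that kill $e$ form a space of dimension at least $xq-w$. On this space consider the $L$-linear map
$$P\longmapsto\big(\Phi(W^jP)\big)_{0\le j<v}.$$
Each $Y^jP$ is supported on $[0,x)\times B$ and kills $e$. By Lemma 2(b), $\Phi(W^jP)\in X^{-tj}R_{x-\delta,1}$. So the image has dimension at most $v(x-\delta)$. By (5), the kernel lies in $J_{x,q}$. Thus $xq-w\le\dim J_{x,q}+v(x-\delta)$, that is,
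$$w\ge v\delta+\eta(q).$$

Put $u'=\eta(q)-\eta(q-1)$, so $u'\ge u$. Concavity gives $\eta(q)\ge(q-v)u'$, and therefore $w\ge f(u',v)$.

On the other hand, $J_{*,q}\subseteq Q_B\cap QG\subseteq\ker\Phi$. So $J_{*,q}e=0$ by Lemma 2(a). Lemma 4(b) and superadditivity give
$$w\le\kappa(u,v)+u'-u\le\kappa(u',v).$$
Hence $(u',v)$ is admissible and $f(u',v)\le w$. ∎

*Proof of the Corollary.* Put $\ell=\sqrt{2\delta(r+2)}$. The claimed bound is $\sqrt m(\ell-\sqrt m)$, which is at most $\ell^2/4=\delta(r+2)/2$. Both $\delta\lceil r/2+1\rceil$ and the values $f(u,v)$ with $u\ge\delta/2$ are at least $\delta(r+2)/2$. So it suffices to consider an admissible pair with $u<\delta/2$.

For such a pair, $u\le\delta-2$ and $v\le r$. Distinctness modulo $m$ gives $\gcd(m,u'\pm tv')=1$ for all nonzero $(u',v')$ with $0\le u'\le u$ and $0\le v'\le v$. In particular $\kappa(0,v)=v$, so admissibility forces $u\ge1$.

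Put $p=\sqrt{2uv}$. Then $p\le\ell/2$, and $p^2\le(\delta-1)(r+1)/2<m$. By Minkowski's theorem, some nonzero $(i,j)\in\Lambda$ has $v|i|+u|j|\le p\sqrt m<m$. Neither $i$ nor $j$ is zero, since the other would then be a multiple of $m$. Hence $\kappa_0(u',v')\le v'|i|+u'|j|$ for all the pairs above, and so $\kappa(u,v)\le p\sqrt m$. By the AM–GM inequality,
$$p(\ell-p)\le f(u,v)\le p\sqrt m.$$
Therefore $\ell-\sqrt m\le p\le\ell/2$, and $f(u,v)\ge p(\ell-p)\ge\sqrt m(\ell-\sqrt m)$. ∎

**Example.** Let $m=n=101$ and $T=\{x+10y:0\le x,y\le7\}$, so $\delta=9$ and $r=7$. Here $\delta\lceil r/2+1\rceil=45$, and pairs with $u\ge5$ have $f\ge41$. For $u,v\le4$, the lattice vectors $(10,-1)$ and $(1,10)$ give $\kappa(u,v)\le\min(u+10v,\,10u+v)$. This excludes every such pair except $(4,4)$, where $f=40$. So this $[101,37]$ code has distance at least $40$, whereas $\delta+r=16$.

## 5. Proof of Theorem B

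For a nonempty set $B'\subseteq\mathbb Z$, put
$$\rho_{B'}(x)=\dim\operatorname{span}\{X^iY^je:1\le i\le x,\ j\in B'\}.$$
This function increases strictly until it reaches $w$, because an $X$-stable span of this form is all of $V$.

We first recover the Roos bound. By (1), $\rho_B(\delta-1)<w$, so $\rho_B(1)\le w-\delta+1$. Moore's lemma applies to $\tau^t$. If $w\le k_r$, it gives $\rho_B(1)\ge w-h\ge w-\delta+2$, a contradiction. Thus $w>k_r$ and $\rho_B(1)=r+1$. We may therefore write
$$w=\delta+r+\varepsilon,\qquad\varepsilon\ge0.$$

Put $\Sigma=\varepsilon+h+3$. We derive a contradiction from $\varepsilon<h$ together with either of the following conditions:

(I) $\Sigma^2/4<\delta$;

(II) $\delta\ge3h+2$ and $r\ge4h$.

This proves the whole theorem, since $\varepsilon<h$ and $\delta>(h+1)^2$ together imply (I).

**Step 1: a length function.** An *$s$-row* is an element $PY^j$ with $0\ne P\in L[X]$ and $\deg P\le s$. The product of an $s$-row and an $s'$-row is an $(s+s')$-row. For $\gamma$ in the group $\bigcup_lD^\times Y^l$, let $\|\gamma\|$ be the least $s$ such that
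$$\gamma=G^{-1}G'\quad\text{for some $s$-rows }G,G'\text{ with }Ge=G'e.$$
Clearly $\|\gamma^{-1}\|=\|\gamma\|$.

Also $\|\gamma_1\gamma_2\|\le\|\gamma_1\|+\|\gamma_2\|$. To see this, represent $\gamma_i=G_i^{-1}G_i'$ by $s_i$-rows as above. There are an $s_2$-row $C_1$ and an $s_1$-row $C_2$ with $C_1G_1'=C_2G_2$. Indeed, after removing powers of $Y$, this is a system of $s_1+s_2+1$ linear equations in $s_1+s_2+2$ unknowns. Then $\gamma_1\gamma_2=(C_1G_1)^{-1}C_2G_2'$ and $C_1G_1e=C_2G_2'e$.

Finally, Moore's lemma gives
$$\gamma\in D^\times\ \text{ and }\ \|\gamma\|<w\quad\Longrightarrow\quad\gamma=1.\tag6$$

**Step 2: short elements.** For $l\ge1$, put $B_l=\{j\in B:j+l\in B\}$ and $c_l=r+1-|B_l|$. Then $c_l\le h+l$. We claim:

> If $B_l\ne\emptyset$ and $\varepsilon+c_l\le\delta-2$, then some $\gamma_l\in D^\times Y^l$ has $\|\gamma_l\|\le\varepsilon+c_l\le\varepsilon+r$.

The linear forms $z\mapsto\tau^{-tj}\phi(Y^jz)$, for $j\in B_l$, are independent by Moore's lemma, since $k_r<w$. By (1) they kill $X^ie$ and $X^iY^le$ for $1\le i\le\delta-1$. Hence
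$$\rho_{\{0,l\}}(\delta-1)\le w-|B_l|=\delta-1+\varepsilon+c_l<w.$$
Put $s=\varepsilon+c_l+1\le\delta-1$. If $\rho_{\{0,l\}}(s)=2s$, strict growth would give $\rho_{\{0,l\}}(\delta-1)\ge\delta-1+s$, which is too large. So there is a nontrivial relation $Pe=P'Y^le$ with $P,P'\in L[X]$ of degree less than $s$. Both polynomials are nonzero by Moore's lemma. This proves the claim.

**Step 3: the short elements are powers of one element.** Call the numbers $d_i=k_i-k_{i-1}$ *gaps*. They have gcd $1$ and satisfy $\sum_i(d_i-1)=h$. We show that $\gamma_d$ is defined for every gap $d$, and that $\gamma_d=\gamma^d$ for a single $\gamma\in D^\times Y$.

*Under (II).* Step 2 applies for $1\le l\le h+1$, because $c_l\le2h+1\le r$ and $\varepsilon+c_l\le3h\le\delta-2$. For $1\le l\le h$,
$$\|\gamma_l\gamma_1\gamma_{l+1}^{-1}\|\le3\varepsilon+3h+2l+2\le\varepsilon+7h<w.$$
By (6), $\gamma_l=\gamma_1^l$ for all $l\le h+1$. This covers every gap.

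*Under (I).* We have $\delta>\Sigma^2/4\ge2\Sigma-4=2\varepsilon+2h+2$. For every gap $d$ this gives $\varepsilon+c_d\le\varepsilon+2h+1\le\delta-2$, so Step 2 applies.

Suppose first that some gap equals $1$. Let $p$ be the number of indices $i$ with $d_i>1$. Then $c_1=p+1$, and every gap satisfies $d\le h-p+2$. By AM–GM,
$$\|\gamma_1^d\gamma_d^{-1}\|\le(h-p+2)(\varepsilon+p+1)+\varepsilon+r\le\Sigma^2/4+\varepsilon+r<w.$$
Hence $\gamma_d=\gamma_1^d$.

Suppose instead that all gaps are at least $2$. Two different gap values satisfy $5\le d+d'\le h-r+4$. So the commutator $[\gamma_d,\gamma_{d'}]$ and the element $\gamma_d^{d'}\gamma_{d'}^{-d}$ both have length at most
$$(d+d')(\varepsilon+r)\le(h-r+3)(\varepsilon+r)+\varepsilon+r\le\Sigma^2/4+\varepsilon+r<w.$$
Both are trivial by (6). Choose integers $a_i$ with $\sum_ia_id_i=1$. Then $\gamma=\prod_i\gamma_{d_i}^{a_i}$ satisfies $\gamma^d=\gamma_d$ for every gap $d$.

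**Step 4: conclusion.** Put $G=\gamma-1$, which has width $1$, and let $J,N,u$ be as in Lemma 4. For a gap $d$, the relation from Step 2 is $F_d=P(1-\gamma^d)\in QG$. It kills $e$ and has $X$-degree at most $\delta-2$.

The $r$ elements $Y^{k_{i-1}}F_{d_i}$ are $D$-independent and lie in $Q_B=\bigoplus_{j\in B}DY^j$. By Lemma 2(b), $\Phi$ kills them. Both $Q_B\cap\ker\Phi$ and $Q_B\cap QG$ are hyperplanes in the $(r+1)$-dimensional space $Q_B$. Therefore
$$Q_B\cap\ker\Phi=Q_B\cap QG.\tag7$$

Fix $l\in B\setminus\{0\}$. The ring $R'=L[X^{\pm1},Y^{\pm l}]$ is of the same kind as $R$, with $lt$ in place of $t$. Put $Q'=D[W^{\pm l}]$. The proper left ideal $Q'\cap QG$ contains the maximal left ideal $Q'(\gamma^l-1)$, so they are equal. Thus Lemma 4 applies to $J'=J\cap R'$ and $N'=R'/J'\subseteq N$, with $v=1$. Call the resulting function $\eta_l$.

Some nonzero $z\in K[\xi]$ satisfies $zY^j\in A+J$ for $0\le j<l$. Hence $zN\subseteq N'\subseteq N$, and $N'$ has rank $lu$ over $L[Y^{\pm l}]$. Lemma 4(a) gives $\eta_l(2)\ge lu$.

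By Lemma 2(b) and (7), the elements of $J$ supported on $[0,x)\times\{0,l\}$ form a space of dimension at least $2x-w-(x-\delta)$. For large $x$ this dimension is $x-\eta_l(2)$. So
$$lu\le\eta_l(2)\le w-\delta.\tag8$$
All elements of $J$ supported on $\mathbb Z\times\{0,l\}$ kill $e$, by (7) and Lemma 2(a).

If $u=0$, apply Lemma 4(b) to $R'$ with $l=k_1$ and $y=2$. It gives
$$w\le\gcd(m,lt)+\eta_l(2)\le(h+1)+w-\delta<w,$$
which is absurd. So $u\ge1$. Taking $l=k_r$ in (8) gives $w\ge\delta+k_r$. This contradicts $\varepsilon<h$. ∎

## 6. Proof of Theorem C

We construct operators whose kernels are as large as the lattice permits.

**Lemma 5.** Let $K$ be finite, $\gcd(m,t)=1$ and $u\ge1$. There are an integer $s\in[0,u]$ and a nonzero $F\in R_{u-s+1,2}$ whose kernel on $L$ has $K$-dimension at least $\omega(u,1)-s$.

*Proof.* Write $\omega=\omega(u,1)$.

*A central polynomial.* Consider the convex hull of $(\Lambda\cap\mathbb N^2)\setminus\{0\}$. Its bounded edges have negative slope. Consecutive lattice points $\lambda,\lambda'$ on these edges form a basis of $\Lambda$, since the triangle with vertices $0,\lambda,\lambda'$ contains no other lattice point. The cones on such pairs cover the quadrant. So for one such pair,
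$$(mu,m)=a\lambda+a'\lambda',\qquad a,a'\in\mathbb N.$$
Put $(i,j)=\lambda-\lambda'$, so that $ij<0$. Taking determinants with $(i,j)$ gives $a+a'=|i|+u|j|\ge\omega$. Thus
$$\chi_+=(1-Z^\lambda)^a(1-Z^{\lambda'})^{a'}\in\mathfrak m^\omega.$$
This polynomial is supported on the rectangle $[0,mu]\times[0,m]$, with nonzero coefficients at $(0,0)$ and $(mu,m)$.

Apply the same argument to $(mu,-m)$ in the fourth quadrant, and multiply by $Y^m$. This gives $\chi_-\in\mathfrak m^\omega$, supported on the same rectangle, with nonzero coefficients at the other two corners. Both supports are symmetric about the centre of the rectangle. Hence one of $\chi_+$, $\chi_-$, $\chi_++\chi_-$ has all four corner coefficients nonzero. Call it
$$\chi=\sum_{y=0}^m\chi_y(\xi)W^y.$$

*A root in $D$.* For $(x,y)\in\Lambda$ we have $Z^{(x,y)}=\xi^{(x+ty)/m}W^y$. So the Newton polygons of $\chi$ at $\xi=0$ and at $\xi=\infty$ are single segments of slope $\pm t/m$. Since $\gcd(m,t)=1$, the polynomial $\chi$ is irreducible over $K(\xi)$. A root $g$ generates a field $E$ of degree $m$ that is totally ramified at $0$ and $\infty$.

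The ring $D$ is the cyclic algebra $(L(\xi)/K(\xi),\tau,\xi)$. It is split at every place other than $0$ and $\infty$, since $L(\xi)/K(\xi)$ is unramified and $\xi$ is a unit there. We use three standard facts [15, §§28, 31, 32]:

* Over a nonarchimedean local field, an extension of degree $m$ splits every central simple algebra of degree $m$.
* Over a global field, an algebra that is split at every place is split.
* A splitting field of degree $m$ of a division algebra of degree $m$ embeds in that algebra.

They show that $E$ embeds in $D$ over $K(\xi)$.

Let $O$ be the integral closure of $K[\xi^{\pm1}]$ in $E$. The finitely generated left $A$-module $AO\subset D$ equals $Ac$ for some $c\in D^\times$. Then $cOc^{-1}\subseteq A$. After conjugating the embedding, we may assume $O\subseteq A$. As a right $O$-module, $A$ is projective of rank $m$. So for each nonzero ideal $\mathfrak a\subseteq O$,
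$$\dim_LA/A\mathfrak a=\dim_KO/\mathfrak a=:\deg\mathfrak a.\tag9$$

*Two ideals.* Put
$$\mathfrak q=\{z\in O:zg\in O\},\qquad\mathfrak z=(\xi-1)O+(g-1)\mathfrak q.$$
Let $(\xi-1)^s$ be the largest power of $\xi-1$ dividing every $\chi_y$. Up to a unit of $K[\xi^{\pm1}]$, the leading coefficient $\chi_m$ is a polynomial of degree $u$. By Gauss's lemma, the norm of $\mathfrak q$ is generated by $\chi_m$ divided by the content of $\chi$. Hence $s\le u$ and $\deg\mathfrak q\le u-s$.

Extend the valuation $\nu$ with $\nu(\xi-1)=1$ to an algebraic closure of $K(\xi)$, and write $\chi=\chi_m\prod_i(W-g_i)$. The Gauss valuation that gives $W-1$ the value $\rho$ takes on $\chi$ the value
$$\nu(\chi_m)+\sum_i\min\{\rho,\nu(g_i-1)\}.$$
For $\rho=1$ this is at least $\omega$, because $\chi\in\mathfrak m^\omega$. For $\rho=0$ it equals $s$. Subtracting,
$$\deg\mathfrak z=\sum_i\max\big\{0,\min\{1,\nu(g_i-1)\}\big\}\ge\omega-s.$$

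*The operator.* Write $A\mathfrak q=AP$, where $P\in L[X]$ has nonzero constant term. By (9), $\deg P\le u-s$. Also $Pg\in A$. The order in $X$ and minus the degree in $X$ extend to valuations on $D$. By the two Newton polygons, $g$ has order $-t$ and degree $-t$. Therefore
$$F=X^tP(W-g)=(X^tPX^{-t})Y-X^tPg$$
is a nonzero element of $R_{u-s+1,2}$. It acts on $L$ as $X^tP(1-g)\in A\mathfrak z$.

Finally, $A/(\xi-1)\cong\operatorname{End}_K(L)$. A left ideal of $\operatorname{End}_K(L)$ of $L$-codimension $k$ is the annihilator of a $k$-dimensional $K$-subspace. So by (9), $A\mathfrak z$ kills a subspace of dimension $\deg\mathfrak z\ge\omega-s$. ∎

*Proof of Theorem C.* We may take $u$ minimal with $(u,1)$ admissible. Then $u\ge1$, since $\kappa(0,1)=1$. We have
$$\kappa(u,1)=\max_{0\le u'\le u}\big(\kappa_0(u',1)+u-u'\big).$$
Since $r\ge1$, minimality of $u$ gives $\delta+ru\le\kappa_0(u,1)$. There are two cases.

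Suppose $\delta+ru\le m'=\gcd(m,u\pm t)$. Choose $e$ with $\delta+ru$ independent entries in the subfield of $L$ of degree $m'$ over $K$. Then $Ye=X^{\mp u}e$. So $R_{\delta-1,r+1}e$ is spanned by at most $\delta-1+ru$ vectors $X^ie$. Lemma 1 gives $d(T)\le\delta+ru$.

Otherwise $\delta+ru\le\omega(u,1)$. Take $s$ and $F$ from Lemma 5, and put $u'=u-s$. Then $\delta+ru'\le\omega(u,1)-s$. So we can choose $e$ with $\delta+ru'$ independent entries and $Fe=0$. The left multiples of $F$ also kill $e$, so
$$\dim R_{\delta-1,r+1}e\le(\delta-1)(r+1)-r\max\{0,\delta-1-u'\}\le\delta-1+ru'.$$
Lemma 1 again gives $d(T)\le\delta+ru$.

If $\Delta<2\delta$, the minimum defining $\Delta$ is attained at a pair with $v=1$. This proves statement 1. If $r=1$ and $C_T\ne0$, Lemma 1 gives $\Delta\le d(T)\le|T\bmod m|+1<2\delta$, which proves statement 2. Statement 3 follows from the discussion after Theorem A, since $\kappa(1,1)=\max\{\kappa_0(1,1),2\}$. ∎

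## 7. Comparison with the previous bounds

In this section $n=m$ is prime, so the Hartmann–Tzeng bound is a case of the Roos bound. Let $\operatorname{Roos}(T)$ be the largest value $\delta'+r'$ over all Roos configurations contained in $T\bmod m$.

Let $\operatorname{sh}(T)$ be the greatest length $N$ of a chain
$$\mathbb Z/m=U_0\supsetneq U_1\supsetneq\dots\supsetneq U_N,\qquad U_j=U_{j-1}\cap(T+g_j).$$
This is the value of the shift bound [5, 6] for a codeword whose zero set is exactly $T$, such as the generator polynomial. So the shift bound for $C_T$ is at most $\operatorname{sh}(T)$.

**Proposition.** Put $s=\lfloor\sqrt m\rfloor$.

(a) Let $c=\lceil s/10\rceil$, $a=s-c$ and $T=\{x+sy:0\le x,y<a\}$. Then $\operatorname{Roos}(T)$ and $\operatorname{sh}(T)$ are $O(\sqrt m)$. The Corollary gives $d(T)>m/4$ for large $m$.

(b) Fix $\delta$ and $B$, and take $t_1=1$, $t_2=s$. For large $m$, both $\operatorname{Roos}(T)$ and $\operatorname{sh}(T)$ are at most $\delta+r$. So the bound $\delta+k_r$ of Theorem B, where it applies, exceeds both by at least $h$.

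*Proof.* Here $t=s$, and every nonzero vector of $\Lambda$ has sup norm at least $s$.

(a) The Corollary gives $d(T)\ge(0.9\sqrt2-1-o(1))m$, and $0.9\sqrt2-1>1/4$.

The preimage of $T$ in $\mathbb Z^2$ is a union of $a\times a$ boxes at mutual sup distance greater than $c$. The group $\mathbb Z/m$ is covered by the images of $120$ squares of size $c\times c$. Each square meets the preimage of any translate of $T$ in a rectangle. Each step of a chain shrinks one of these $120$ rectangles, and each rectangle can shrink at most $2c$ times. Hence $\operatorname{sh}(T)\le240c$.

Now take a Roos configuration in $T$ with parameters $\delta',r',h',t_2'$. The shift bound dominates the BCH bound, so $h'<\delta'\le240c$. For $m>120$, the pigeonhole principle gives $qt_2'\equiv i+sj$ with $1\le q\le120$ and $0<\mu:=\max(|i|,|j|)<c$. Split the progression of difference $t_2'$ into $q$ progressions, and lift each to a line in $\mathbb Z^2$ with step $(i,j)$.

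A visit of such a line to a box contains at most $\lceil a/\mu\rceil\le18\lfloor c/\mu\rfloor$ terms. Successive visits are separated by at least $\lfloor c/\mu\rfloor$ holes. Therefore $r'+1\le18h'+120a=O(\sqrt m)$.

(b) For large $m$, linear relations with bounded coefficients among the elements of $T$ lift to $\widetilde T=[0,\delta-2]\times B\subset\mathbb Z^2$. Intersections of translates of $T$ therefore lift to product sets. The sum of the sizes of the two factors starts at $\delta+r$ and drops at each step until the set is empty. So $\operatorname{sh}(T)\le\delta+r$.

A Roos configuration in $T$ has bounded parameters. It therefore lifts to a sumset $P+P'\subseteq\widetilde T$, where each of $P$ and $P'$ lies on a line and $|P|+|P'|=\delta'+r'$. A nonvertical line contains at most $\delta-1$ points of $\widetilde T$, and a nonhorizontal line at most $r+1$. This gives $|P|+|P'|\le\delta+r$, unless both lines are horizontal or both are vertical. In that case $|P|+|P'|\le|P+P'|+1\le\delta+r$. ∎

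**The density threshold $1/2$ is optimal.** By Hecke's equidistribution theorem for Gaussian primes [16], there are infinitely many primes $m=x^2+y^2$ with $x/y\to1$. Take $t_1=1$ and $t_2\equiv-x/y\pmod m$. Then $\Lambda$ has the orthogonal basis $(x,y),(-y,x)$, and $\omega(1,1)=x+y$.

Put $\delta-1=r+1=\lfloor(x+y)/2\rfloor$. The elements of $T$ are distinct modulo $m$, and $|T|/m\to1/2$. Nevertheless, over every finite field, Theorem C gives $d(T)=\delta+r\le\sqrt{2m}$.
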